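\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cR}{\mathscr R}
\newcommand{\cX}{\mathscr X}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Eisenstein's problem and the cubic character of fundamental units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for a positive proportion of square-free $D\equiv 5\bmod 8$ the equation $x^2-Dy^2=4$ has no solution in odd integers. More generally, the fundamental unit of a real quadratic field may be prescribed modulo cubes at any finite set of primes, with class number prime to 3, and a positive proportion of fields meet the prescription.
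\end{abstract}
\maketitle

\section{Introduction}

Let $D>1$ be a fundamental discriminant, and write $h(D)$ and $\varepsilon_D$ for the class number and fundamental unit of $K=\Q(\sqrt D)$. When $D\equiv5\bmod 8$, the equation
\[
x^2-Dy^2=4
\]
has a solution in odd integers if and only if $\varepsilon_D\not\equiv1\bmod 2\cO_K$. Eisenstein asked in 1844 how to tell the two cases apart. Let $\mathscr E$ be the set of these $D$ for which there is no odd solution. As $\cO_K/2\cO_K$ has three non-zero elements, Stevenhagen \cite{St} made the following prediction.

\begin{conjecture}\label{conj}
The set $\mathscr E$ has density $\frac13$ among square-free $D\equiv 5\bmod 8$.
\end{conjecture}

Stevenhagen proved that the upper density is at most $\frac12$, and that $\mathscr E$ has $\gg X^{1/2}$ elements up to $X$. Breuer and Punch \cite{BP} raised the lower bound to $X^{5/6}$, and their computations up to $10^{11}$ support the conjecture. Whether $\mathscr E$ has positive lower density has remained open. Predictions for other moduli are made by Bartel and Pagano \cite{BaP}. The negative Pell equation is a quadratic analogue, for which a positive proportion is due to Fouvry and Kl\"uners \cite{FK} and the exact density to Koymans and Pagano \cite{KP}.

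To see the difficulty, consider the group
\[
\Sel(D)=\{\alpha\in K^\times:(\alpha)\text{ is the cube of an ideal}\}/K^{\times3}.
\]
It is an extension of the 3-torsion of the class group by the group of order 3 generated by $\varepsilon_D$. By the method of Davenport and Heilbronn \cite{DH}, it has on average three non-trivial elements. On average exactly one of these is a cube at 2, and exactly one fails to come from a unit. Averages alone therefore allow that almost all of the elements which are cubes at 2 are non-units. Conditions at further primes only make matters worse.

We show that $\mathscr E$ has positive lower density, and that the same holds for every pattern of cubic conditions. We do not obtain the value $\frac13$ in Conjecture \ref{conj}.

\section*{Notation and conventions}

Discriminants have size $T^4$, and $T\to\infty$ after all other parameters have been fixed. We use $\ll$, $\asymp$, $O$ and $o$ in the usual way, and $\epsilon$ is an arbitrarily small positive number. The letter $p$ denotes a prime, and $\tau,\tau_3$ are the divisor functions. A differential form $\omega$ gives a measure $|\omega|$ at each place, with $\Z_p$ having volume 1. The successive minima of a lattice are $\ell_1\le\ell_2\le\cdots$. An integral ideal is \emph{primitive} if no rational prime divides it.

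\section{Precise statement of results}

\begin{theorem}\label{main}
Let $\Sigma$ be a finite set of primes. For each $p\in\Sigma$ let $E_p$ be a quadratic \'etale algebra over $\Q_p$, and let $\varepsilon_p$ be a unit of norm 1 in its maximal order. Then for large $X$ there are $\gg X$ fundamental discriminants $1<D\le X$ such that $3\nmid h(D)$ and, for every $p\in\Sigma$, there is an isomorphism
\[
\iota_p:\Q(\sqrt D)\otimes\Q_p\to E_p\qquad\text{with}\qquad\iota_p(\varepsilon_D)\in\varepsilon_pE_p^{\times3}.
\]
\end{theorem}

The implied constant depends on the local data. Taking $E_2=\Q_2(\sqrt5)$ and $\varepsilon_2=1$ gives the result on Eisenstein's problem.

\begin{corollary}
The set $\mathscr E$ has positive lower density, and so does its subset on which $3\nmid h(D)$.
\end{corollary}

Varma \cite{V} has found the mean size of the 3-torsion in ray class groups of quadratic fields. Theorem \ref{main} shows that large 3-torsion coming from the conductor alone occurs with positive frequency.

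\begin{corollary}
Let $p_1,\dots,p_r$ be distinct primes other than 3. For a positive proportion of real quadratic fields, $3\nmid h(D)$ and the order of conductor $p_1\cdots p_r$ has class group of 3-rank $r$. One may require in addition that 3 splits and $\varepsilon_D^2\equiv1\bmod 9$.
\end{corollary}

To deduce this, make $p_i$ split or inert according as $p_i\equiv1$ or $2\bmod3$, and make $\varepsilon_D$ a cube at 3 and at each $p_i$. Each $(\cO_K/p_i)^\times/(\Z/p_i)^\times$ is then cyclic of order divisible by 3, and the image of $\varepsilon_D$ in it is a cube.

\section{Discussion of method}

We write down $\gg T^4$ elements $\alpha\in\Sel(D)$ with the required local behavior, and show that on average $\Sel(D)$ has at most about 3 elements outside $\langle\alpha\rangle$, apart from a small exceptional set. If $3\mid h(D)$ it has at least 6. So about half of the $\alpha$, at least, must come from the fundamental unit.

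Elements of $\Sel(D)$ are described by the norm equation
\begin{equation}\label{norm}
n^2-Dt^2=4m^3,\qquad\alpha=\tfrac12(n+t\sqrt D).
\end{equation}
For $t\ne0$ we regard $D$ and $\alpha$ as functions of $P=(t,m,n)$. Call $P\in\Z^3$ a \emph{point} if $t\neq0$, $D>1$ is a fundamental discriminant, and $(\alpha)$ is the cube of a primitive ideal. Similarly, let $\cX_p$ be the set of $P\in\Z_p^3$ with $t\ne0$ for which $D$ is the discriminant of a maximal quadratic order $O$ over $\Z_p$ and $\alpha\in\varpi^3O^\times$ for some $\varpi\in O\setminus pO$.

Let $z\ge3$ be an integer, and let $S$ consist of $\infty$ and the primes $p\le z$. A \emph{region} is a compact set $\Omega=\prod_{w\in S}\Omega_w$, where $\Omega_p\subset\cX_p$, and where $t\ne0$ and $1\le D\le2$ on $\Omega_\infty\subset\R^3$. For $\lambda>0$ let $\cP(\Omega,\lambda)$ be the set of points such that $P\in\Omega_p$ for $p\le z$, $p^2\nmid t$ for $p>z$, and
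\begin{equation}\label{scale}
\Big(\frac t{\lambda^3T},\frac m{\lambda^2T^2},\frac n{\lambda^3T^3}\Big)\in\Omega_\infty .
\end{equation}
Such points have $T^4\le D\le 2T^4$. Let $\cP^*(\Omega,\lambda)$ be the subset with $(t,m)=1$. We use the following measures, at one place or multiplied over $S$:
\[
\mu=\Big|\frac{dt\,dm\,dn}{t^2}\Big|=|dD|\,\mu_D,\qquad
\mu_D=\Big|\frac{dt\,dm}{2n}\Big|=\Big|\frac{dt\,dn}{12m^2}\Big|.
\]

\begin{theorem}\label{pairs}
Given regions $\Omega_1,\Omega_2$ and $\epsilon>0$, there is $B_0$ with the following property. If $\lambda_1\lambda_2\le B_0^{-1}$ and $T$ is sufficiently large, then the number of pairs $(P_1,P_2)\in\cP^*(\Omega_1,\lambda_1)\times\cP(\Omega_2,\lambda_2)$ with the same $D$, and with $t_1/t_2$ not a cube, is at most
\[
(\lambda_1\lambda_2)^2T^4\Big\{\big(1+O(z^{-1/3})\big)\int_{\Omega_1}\mu_{D(P)}(\Omega_2)\,d\mu(P)+\epsilon\Big\}.
\]
The implied constant is absolute.
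\end{theorem}

Pairs of solutions of (\ref{norm}) with the same $D$ were estimated by Soundararajan \cite{So} and Heath-Brown \cite{HB} in their work on divisibility of class numbers, which handles families of about $X^{7/8}$ and $X^{9/10}$ solutions respectively; see also \cite{HP}. We need families of size $\gg X$, and a nearly sharp constant. Hough \cite[\S4]{Ho} gave an exact form of the parameterization (\ref{norm}) for imaginary fields, together with the local parameterization $(m,n/2)\equiv(w^2,w^3)$ at primes dividing $t$. We use both.

For fixed $t_1,t_2$, a pair gives a factorization in the pure cubic field $\Q(\sqrt[3]{t_1/t_2})$. We show that the two factors form a decomposable vector in $\wedge^2$ of a lattice of rank 4. When the lattice is scaled to have bounded covolume, the vector has length about $(\lambda_1\lambda_2)^{-1}$. The lattices lie on an orbit of the norm one torus of the cubic field. So it suffices to count zeros of one fixed quadratic form, and to show that little of the orbit is near the cusp. For the latter we unfold a sum over short vectors, a device of Hecke and Siegel used for this purpose in \cite{ELMV}.

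\section{Parameterization}

\begin{proposition}\label{global}
Let $c\in\Sel(D)$ be non-trivial. The map
\[
P\mapsto(x,y)=D^{-1/4}(\alpha^{1/3},\overline\alpha^{1/3})
\]
is a bijection from the points of class $c$ to the primitive vectors of a lattice $\Gamma_c\subset\R^2$ of covolume 1. On $\Gamma_c$, $t$ is an integral binary cubic form of discriminant $-27D$.

For any point, an odd prime $p\mid(t,m)$ satisfies $p\mid D$, $p\,\|\,t$ and $p^2\mid n$. If $4\mid t$ then $m$ is odd.
\end{proposition}

\begin{proof}
Let $\alpha_0$ represent $c$, with $(\alpha_0)=\mathfrak a^3$. The integral representatives are the $\alpha_0\xi^3$ with $0\neq\xi\in\mathfrak a^{-1}$, and $\xi\mathfrak a$ is primitive exactly when $\xi$ is a primitive vector of $\mathfrak a^{-1}$. No representative is rational, since its square would then be a cube. The covolume is $D^{-1/2}|N\alpha_0|^{1/3}\sqrt D/N\mathfrak a=1$, and $t=D^{1/4}(x^3-y^3)$ has discriminant $-27D$.

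If an odd $p$ divides $(t,m)$ then $p\mid\alpha$. Primitivity forces $p$ to ramify and $\alpha$ to have valuation 3 above $p$, which gives the claim. If $4\mid t$ and $2\mid m$, then $\alpha/2\in\Z+2\cO_K$ has even norm. Hence $4\mid\alpha$, contrary to primitivity.
\end{proof}

Now fix non-zero integers $t_1,t_2$ whose ratio is not a cube, and put $q=t_1t_2$. Let $Y$ be the variety of $(m_1,n_1,m_2,n_2)$ with $D(P_1)=D(P_2)\ne0$. Its equation is
\[
uv=t_2^2m_1^3-t_1^2m_2^3,\qquad u=\tfrac12(t_2n_1-t_1n_2),\quad v=\tfrac12(t_2n_1+t_1n_2).
\]
Let $L$ be the cubic field containing the order
\[
\cO=\Z+\Z\theta_1+\Z\theta_2,\qquad\theta_1^2=t_1\theta_2,\quad\theta_2^2=t_2\theta_1,\quad\theta_1\theta_2=q,
\]
of discriminant $-27q^2$. Write $\xi_0=\frac13\operatorname{Tr}\xi$ for the coefficient of 1 in $\xi\in L$. The map $\xi\mapsto\xi_0$ is a ring homomorphism $\cO\to\Z/q$, and $N\xi\equiv\xi_0^3\bmod q$. The element
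\[
\nu=m_1\theta_2^2-m_2\theta_1^2=t_2m_1\theta_1-t_1m_2\theta_2
\]
has trace zero and norm $q^2uv$.

Let $\cC$ be the cone of non-zero $(\beta,\gamma)\in L^2$ with $(\beta\gamma)_0=0$. We say that $(\beta,\gamma)$ \emph{lies over} $(P_1,P_2)$, and write $\pi(\beta,\gamma)=(P_1,P_2)$, if
\[
\beta\gamma=\nu,\qquad N\beta=qu,\qquad N\gamma=qv.
\]
The norm one torus $G$ of $L$ acts by $h(\beta,\gamma)=(h^{-1}\beta,h\gamma)$, and $\pi$ is a $G$-torsor over $Y$. This is clear where $u\ne0$ or $v\ne0$. At the remaining geometric points exactly one conjugate of $\nu$ vanishes. The same conjugates of $\beta$ and $\gamma$ vanish, and the other two conjugates of $\gamma$ are arbitrary non-zero numbers.

Put $W=\Q\oplus L$, with $G$ acting on the second factor, and define
\begin{align*}
\Lambda&=\{(k,\xi)\in\Z\oplus\cO:k\equiv\xi_0\bmod q\},\\
\cL&=\{(b_1\theta_1+b_2\theta_2+b_3q,\ c_1\theta_1+c_2\theta_2+c_3q):\\
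&\qquad\qquad b_i,c_i\in\Z,\ b_1+c_1\equiv b_2-c_2\equiv0\bmod q\}.
\end{align*}

\begin{lemma}\label{wedge}
There is a $G$-equivariant isomorphism $\wedge^2W\to L^2$ taking $\wedge^2\Lambda$ onto $\cL$, under which the Pl\"ucker form of $\Lambda$ is $q^{-2}(\beta\gamma)_0$. The lattice $\Lambda$ is self-dual for the pairing $q^{-1}(kk'-(\xi\xi')_0)$.
\end{lemma}

\begin{proof}
Define $\xi\times\xi'$ by $(\eta\cdot(\xi\times\xi'))_0=-q\det(\xi,\xi',\eta)$, with the determinant taken in the basis $1,\theta_1,\theta_2$. The map
\[
(k,\xi)\wedge(k',\xi')\mapsto(\xi\times\xi',\ k\xi'-k'\xi)
\]
is equivariant. A basis of $\Lambda$ is $e_0=(1,1)$, $e_1=(0,\theta_1)$, $e_2=(0,\theta_2)$, $e_3=(q,0)$, and
\begin{gather*}
e_0\wedge e_1\mapsto(-\theta_1,\theta_1),\quad e_0\wedge e_2\mapsto(\theta_2,\theta_2),\quad e_1\wedge e_2\mapsto(-q,0),\\
e_3\wedge e_0\mapsto(0,q),\quad e_3\wedge e_1\mapsto(0,q\theta_1),\quad e_3\wedge e_2\mapsto(0,q\theta_2).
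\end{gather*}
These images are a basis of $\cL$. For $\sum_{i<j}x_{ij}e_i\wedge e_j$ one finds $(\beta\gamma)_0=q^2(x_{01}x_{23}-x_{02}x_{13}+x_{03}x_{12})$. Finally, the Gram matrix of the $e_i$ is integral and unimodular.
\end{proof}

\begin{proposition}\label{lift}
Let $P_1,P_2$ be points with the same $D$ and with $(t_1,m_1)=1$. Then some element of $\cC(\Q)$ lies over $(P_1,P_2)$. For each $p\ge5$, so does some element of $\cL_p=\cL\otimes\Z_p$.
\end{proposition}

\begin{proof}
Since $D$ is not a square, $m_1m_2\ne0$. So $\nu\neq 0$ and $uv\ne0$. Let $p\ge5$.

\emph{Case 1: $p\nmid q$.} Here $\cL_p=\cO_p^2$ and $\cO_p$ is \'etale, so the norm is surjective on units. It suffices to find a divisor $\gamma$ of $\nu$ whose norm has the same valuation as $v$. Suppose that $p\nmid(m_1,m_2)$. Since $(\theta_1/\theta_2)^2$ generates $\cO_p$, at most one prime above $p$ divides $\nu$, and it has degree one. A suitable power of it is the required divisor. If $p\mid(m_1,m_2)$ then $p\nmid n_1$, because $p^2\nmid D$. So $u$ or $v$ is a unit, and we take $\nu$ or $1$ accordingly.

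\emph{Case 2: $p\mid q$, and either $p\nmid t_2$ or $p\mid m_2$.} By Proposition \ref{global} we have $t_2\mid m_2$, $t_2\mid D$ and $t_2^2\mid n_2$ in $\Z_p$. Also $p\nmid m_1$. Indeed, otherwise $p\nmid t_1$, so $p\mid D$, and (\ref{norm}) gives $p^2\mid D$. As $q\mid t_1^2D$, the unit $w=n_1/2m_1$ satisfies
\[
m_1\equiv w^2,\qquad v/t_2\equiv n_1/2\equiv w^3\pmod q.
\]
By Hensel's lemma there is $c\equiv w\bmod q$ with $c^3=v/t_2$. Take
\[
\gamma=c\theta_2,\qquad\beta=\frac\nu\gamma=\frac{m_1}c\theta_2-\frac{m_2}{ct_2}q .
\]
This pair is in $\cL_p$ since $m_1/c\equiv c\bmod q$.

\emph{Case 3: $p\mid t_2$ and $p\nmid t_1m_2$.} Argue as in Case 2 with the indices exchanged, taking $\gamma=c\theta_1$ with $c^3=v/t_1$. Then $b_1=-m_2/c\equiv-c\bmod q$.

\emph{Case 4: $p\mid(t_1,t_2)$ and $p\nmid m_2$.} Choose units $w_i$ with $w_i^2=m_i$ and $2w_i^3\equiv n_i\bmod t_i^2$. The elements
\[
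\beta'=w_1\theta_2-w_2\theta_1,\qquad\gamma'=w_1\theta_2+w_2\theta_1
\]
have product $\nu$. Write their norms as $qu'$ and $qv'$, and let $t_*$ be whichever $t_i$ has the smaller valuation. Then $u'v'=uv$ and $(u',v')\equiv(u,v)\bmod qt_*$. Since $v+u=t_2n_1$ and $v-u=t_1n_2$, one of $u,v$ has the same valuation as $t_*$. Hence $v/v'=u'/u$ is $1\bmod q$, and so equals $c^3$ with $c\equiv1\bmod q$. Take $(c^{-1}\beta',c\gamma')$.

Thus $qv$ is a local norm at every $p\ge5$. At $2$, $3$ and $\infty$ the local norm is surjective, since the completion of $L$ is not a cyclic cubic field. Hasse's norm theorem for the cyclic extension $L(\sqrt{-3})/\Q(\sqrt{-3})$ shows that $(qv)^2$ is a norm from $L$. So is $(qv)^3$, and hence so is $qv$. This gives the rational lift.
\end{proof}

\section{Measures and lattices}

\begin{lemma}\label{density}
If $D$ is the discriminant of a maximal order $O$ over $\Z_p$, then $\mu_D(\cX_p)=|2|_p^{-1}(1-p^{-2})$. At the real place, $\mu_D=\frac32\,dx\,dy$ in the coordinates of Proposition \ref{global}.
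\end{lemma}

\begin{proof}
We have $|dt\,dn|=|2|_p\,d\alpha$, where $d\alpha$ gives $O$ volume 1. The norm maps $O^\times$ onto $\Z_p^\times/\Z_p^{\times3}$. So as $\alpha$ runs over $\varpi^3O^\times$, the mean number of $m$ with $m^3=N\alpha$ is $|3|_p$. This set therefore contributes $|2\cdot3/12|_p\operatorname{vol}(\varpi O^\times)$. Up to measure zero the sets $\varpi O^\times$ partition $O\setminus pO$, which gives the first claim. The second is the change of variables $t=D^{1/4}(x^3-y^3)$, $m=D^{1/2}xy$, $n=D^{3/4}(x^3+y^3)$.
\end{proof}

We use two standard facts about a planar lattice of covolume $A$. A disc of radius $r$ about the origin contains $O(r^2/A)$ lattice vectors off the line of a shortest vector. Hence it contains $O(1+r^2/A)$ primitive vectors. Put $\cR=[3,4]\times[1,2]$.

\begin{lemma}\label{long}
There is $C=C(z)$ such that if $\ell_1(\Gamma_c)\ge C/\lambda$, then at least $(6/\pi^2-O(1/z))\lambda^2$ primitive vectors of $\Gamma_c\cap\lambda\cR$ satisfy
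\[
p^z\nmid t\quad(p\le z),\qquad p^2\nmid t\quad(z<p\le\lambda^2).
\]
\end{lemma}

\begin{proof}
Note that $\lambda\gg C$. The number of vectors divisible by no $p\le z$ is $\lambda^2\prod_{p\le z}(1-p^{-2})+O_z(\lambda^2/C)$. At most $O(\lambda^2/z+\lambda^2/C)$ vectors are divisible by a larger prime.

For $j\ge2$, the primitive vectors with $p^j\mid t$ lie in $O(1)$ sublattices of index $\gg p^j$. This follows from Hensel's lemma. Indeed, the discriminant $-27D$ has bounded valuation at 2 and 3. For $p\ge5$ it is not divisible by $p^2$, so a repeated root modulo $p$ does not lift modulo $p^2$. Each excluded power $p^j$ thus removes $O(1+\lambda^2p^{-j})$ vectors. The total removed is $O(z+\lambda^2/z+\lambda^2/\log\lambda)$.
\end{proof}

\begin{lemma}\label{fixed}
Let $M\geq1$ and $0<|t|\le MT$. For large $T$, the number of points with this $t$, with $|m|\le MT^2$ and with $T^4\le D\le2T^4$, is
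\[
O(|t|^{-1/3}T^{10/3}+MT^2).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{global}, for given $m$ the number of possible classes of $n\bmod t^2$ is $\ll\prod_{2<p\mid t}(1+(\frac mp))$. This product has period at most $|t|$ and mean 1. Also $n$ lies in two intervals of length $\ll\min(|t|T^2,t^2T^4|m|^{-3/2})$. Sum over $m$ in blocks of length $|t|$.
\end{proof}

\begin{lemma}\label{first}
Suppose that $\Omega_\infty$ is a box with $t>0$, and that each $\Omega_p$ is open with $m\in\Z_p^\times$ on it. Then
\[
|\cP^*(\Omega,\lambda)|\ge\big(1-O(1/z)-o(1)\big)\mu(\Omega)\lambda^2T^4 .
\]
\end{lemma}

\begin{proof}
Let $t'=\prod_{w\in S}|t|_w$ be the part of $t$ composed of primes exceeding $z$. We count integer triples obeying the conditions at $S$, with $t'$ square-free, $(m,t')=1$ and $t'^2\mid n^2-4m^3$. Such a triple is a point unless $p^2\mid D$ for some $p>z$.

Sum first over $n$, which has range $\asymp T^3$ and modulus $\ll T^2$. The number of roots depends only on $m\bmod t'$, and $m$ has range $\asymp T^2$. So the conditions at $t'$ select a proportion $(1+o(1))\varphi(t')/t'^3$ of the pairs $(m,n)$. Summing over $t$ gives
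\[
(1+o(1))\,\mu(\Omega)\lambda^2T^4\prod_{p>z}(1-2p^{-2}+p^{-3})
\]
triples. The same count shows that for fixed $p>z$ a proportion $O(p^{-2})$ have $p^2\mid D$. It remains to show that $O(T^4/y)+o(T^4)$ triples have $p^2\mid D$ for some $p>y$.

The polynomial $f(Z)=Z^3-3mZ-n$ has discriminant $-27t^2D$. It is reducible for only $O(T^{3+\epsilon})$ triples, since its roots are $O(T)$. Suppose it is irreducible, with root $\vartheta$. For $p\mid t'$ we have $f\equiv(Z+w)^2(Z-2w)\bmod p^2$ for some $w$. Hence $\Z[\vartheta]$ has index $t'$ in a cubic order of discriminant $-27(t/t')^2D\asymp T^4$.

As $t'$ is square-free, $\vartheta$ is a primitive vector of the trace zero lattice of this order. It has length $O(T)$ and the lattice has covolume $\asymp T^2$, so each order arises from $O(1)$ triples. Finally, there are $O(X/p^2)$ orders in cubic fields with discriminant divisible by $p^2$ and at most $X$ in absolute value; see \cite[Proposition 1]{DH} and \cite[\S8]{BST}.
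\end{proof}

For a lattice $\Delta\subset\R^4$ of covolume $\asymp1$, put $\hgt(\Delta)=\ell_1^{-2}+\ell_4^2\gg1$.

\begin{lemma}\label{bivectors}
For $B\ge2$, the number of decomposable vectors of length at most $B$ in $\wedge^2\Delta$ is $O(B^4+\hgt(\Delta)B^3\log B)$.
\end{lemma}

\begin{proof}
Put $H_1=(\ell_1\ell_2)^{-1}$, $H_2=(\ell_1\ell_3)^{-1}$ and $H_3=\min(\ell_1\ell_4,\ell_2\ell_3)^{-1}$. Then $H_i\gg1$ and $H=H_1H_2H_3\asymp\hgt(\Delta)$. In Pl\"ucker coordinates for a reduced basis we must count $a,b\in\Z^3$ with
\[
a\cdot b=0,\qquad a_i\ll BH_i,\qquad\|b\|:=\max H_i|b_i|\ll B.
\]
The case $b=0$ gives $O(B^3H)$. A primitive $b$ has $O(B/\|b\|)$ multiples in range. After enlarging the box for $a$ by a constant factor, it contains two independent integer vectors orthogonal to $b$. The number of $a$ is then bounded by area over covolume, which is $O(B^2H/\|b\|)$. There are $O(R^3/H+R^2)$ non-zero $b$ with $\|b\|\le R$, so $\sum\|b\|^{-2}\ll B/H+\log B$.
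\end{proof}

\section{Proof of Theorems}

\subsection{Passage to the torus}

In the setting of Theorem \ref{pairs} put
\[
B=(\lambda_1\lambda_2)^{-1},\qquad Q=(\lambda_1\lambda_2)^3T^2,
\]
so that $B^4Q^2=B^{-2}T^4$. Majorize the indicator function of $\Omega_1\times\Omega_2$ by a non-negative continuous function $\phi=\prod_{w\in S}\phi_w$ on pairs with equal $D$. We take $\phi$ compactly supported where $t_1t_2D\ne0$, with $\phi_p$ supported on integral pairs. Its integral $\int\phi$ against $|dD|\,\mu_D\times\mu_D$ can be made as close as we like to the integral in the theorem.

We always evaluate $\phi_\infty$ in the rescaled coordinates (\ref{scale}). Sums over $t=(t_1,t_2)$ are over integer pairs in the projection of the support of $\phi$, with $t_1/t_2$ not a cube and $p^2\nmid t_i$ for $p>z$. Thus $|q|\asymp Q$. Implied constants may depend on $\phi$, but not on $\lambda_1,\lambda_2$.

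Fix $t$. The group
\[
U_p=\{h\in\cO_p:Nh=1,\ h_0\equiv1\bmod q\}
\]
preserves $\Lambda_p$ and $\cL_p$. Normalize Haar measure on $G(\Q_p)$ so that $U_p$ has volume 1, and fix a Haar measure on $G(\R)\cong\C^\times$. Write $[G]=G(\mathbb A)/G(\Q)$. For $h\in[G]$ let
\[
\Lambda_h=|q|^{-1/2}h_\infty\{a\in W:h_pa\in\Lambda_p\text{ for all }p\}\subset\R\times\R\times\C .
\]
The covolume of $\Lambda_h$ is an absolute constant.

We next lift $\phi$ to the cone. At $p\le z$ use Pl\"ucker coordinates for the basis $e_i$. At $\infty$ use the coordinates of $x/(|q|B)$ in $\wedge^2(\R\times\R\times\C)$. Note that $\nu/(qB)^2$, $qu/(qB)^3$ and $qv/(qB)^3$ depend only on the rescaled points. So in these coordinates the cone is fixed, while $\pi$ and the action of $G$ depend continuously on $t$ (rescaled at $\infty$), which lies in a fixed compact set.

Since $\pi$ is a torsor, its image on $\Q_w$-points is open and closed in $Y(\Q_w)$. By compactness there is a fixed $\Psi_w\ge0$ in $C_c(\cC(\Q_w))$ which is positive somewhere on each non-empty fiber above the support of $\phi_w$. Set
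\[
\Phi_w(x)=\phi_w(\pi x)\Psi_w(x)\Big/\int_{G(\Q_w)}\Psi_w(hx)\,dh\qquad(w\in S).
\]
In the chosen coordinates these functions are uniformly bounded and equicontinuous, with supports in a fixed compact set. For $p>z$ let $\Phi_p$ be the indicator function of $\cL_p$, and put $\Phi=\prod_w\Phi_w$.

By Proposition \ref{lift}, each pair to be counted has a rational lift $x$, and $\int_{G(\mathbb A)}\Phi(hx)\,dh\ge1$. So the number $\mathscr N_t$ of pairs with given $t$ satisfies
\[
\mathscr N_t\le\int_{[G]}E(h)\,dh,\qquad E(h)=\sum_{x\in\cC(\Q)}\Phi(hx).
\]

Let $\omega_\cC$ be the Leray form of the Pl\"ucker form, and put $I(\Phi)=\int_{\cC(\mathbb A)}\Phi\,|\omega_\cC|$. The Pl\"ucker form is non-singular in six variables, so the circle method applies \cite{Bi}. The number of its integer zeros in a fixed residue class, with $x/B$ in a fixed box, is $B^4$ times the product of the local volumes for $|\omega_\cC|$, up to $o(B^4)$. By approximation this holds for continuous weights, uniformly in a compact family. When $\hgt(\Lambda_h)\le H$, a reduced basis of $\Lambda_h$ differs from our coordinates by an element of a compact subset of $\mathrm{GL}_4(\R)\times\prod_p\mathrm{GL}_4(\Z_p)$. Hence for such $h$,
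\[
E(h)=I(\Phi)+o(B^4)\qquad(B\to\infty),
\]
uniformly in $t$ and $h$. When $\hgt(\Lambda_h)>H$, Lemma \ref{bivectors} gives
\[
E(h)\ll B^4\hgt(\Lambda_h)\big(H^{-1}+B^{-1}\log B\big).
\]
Choosing $H$ and then $B_0$ large, we obtain for $B\ge B_0$
\begin{equation}\label{split}
\sum_t\mathscr N_t\le\sum_t\operatorname{vol}([G])\,I(\Phi)+\epsilon B^4\sum_t\int_{[G]}\hgt(\Lambda_h)\,dh .
\end{equation}

The first sum on the right is evaluated in Section \ref{mainsec}.

\begin{proposition}\label{mainterm}
With an absolute implied constant,
\[
\sum_t\operatorname{vol}([G])\,I(\Phi)\le\big(1+O(z^{-1/3})+o(1)\big)B^{-2}T^4\int\phi .
\]
\end{proposition}

The second sum, and the pairs omitted from Theorem \ref{pairs}, are treated in Section \ref{errsec}.

\begin{proposition}\label{cusp}
For large $T$ we have $\sum_t\int_{[G]}\hgt(\Lambda_h)\,dh\ll Q^2$.
\end{proposition}

\begin{proposition}\label{degenerate}
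Fix $\Omega$, $\lambda$ and $M$. There are only $o(T^4)$ points $P_1\in\cP^*(\Omega,\lambda)$ for which some point $P_2$ with the same $D$ has class outside $\langle\alpha(P_1)\rangle$, vector $(x,y)$ of length at most $M$, and $t_2/t_1$ a cube.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{pairs}]
Insert Propositions \ref{mainterm} and \ref{cusp} in (\ref{split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose parameters in the order $z$, $B$, $z'$, $\lambda$, $T$. Take $z\ge\max\Sigma$ large, and extend the local data arbitrarily to all $p\le z$. For each such $p$, multiply $\varepsilon_p$ by the cube of a unit so that the product is not in $\Z_p$. By (\ref{norm}) this gives an element of $\cX_p$ with $m$ a unit. Let $\Omega_{1,p}$ be a small compact open neighborhood of it. Throughout this neighborhood $\Q_p[\sqrt D]\cong E_p$, with $\alpha$ mapping into $\varepsilon_pE_p^{\times3}$. Let $\Omega_{1,\infty}$ be a box of positive volume with $t>0$, and put
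\[
\cA=\cP^*(\Omega_1,\lambda).
\]
By Lemma \ref{first}, $|\cA|\gg\lambda^2T^4$ with a constant independent of $\lambda$.

The vector $(x,y)$ of any $P\in\cA$ has length $O(\lambda)$. For small $\lambda$, a lattice of covolume 1 cannot contain two independent vectors this short. So each class contains at most one $P\in\cA$. That class is non-trivial, because the lattice of the trivial class already contains the short vector $D^{-1/4}(1,1)$, which has $t=0$.

Define $\Omega_{2,\infty}$ by $1\le D\le2$ and $(x,y)\in\cR$, and let $\Omega_{2,p}=\{P\in\cX_p:p^z\nmid t\}$. By Lemma \ref{density},
\[
\mu_D(\Omega_2)\le3\prod_{p\le z}(1-p^{-2}).
\]
Apply Theorem \ref{pairs} with $\lambda_1=\lambda$ and $\lambda_2=(B\lambda)^{-1}$. By Lemma \ref{first}, for $z$ and then $B$ large the number of pairs is at most
\begin{equation}\label{budget}
3.1\cdot\frac6{\pi^2}\lambda_2^2\,|\cA| .
\end{equation}

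Consider non-trivial classes $c$ with $T^4\le D\le2T^4$. Call $c$ \emph{short} if $\ell_1(\Gamma_c)<CB\lambda$, with $C$ as in Lemma \ref{long}. Call $c$ \emph{exceptional} in either of the following cases.
\begin{enumerate}
\item[(i)] More than $\lambda_2^2/100$ primitive vectors of $\Gamma_c\cap\lambda_2\cR$ have $p^2\mid t$ for some $p>\lambda_2^2$.
\item[(ii)] The class is short, and its shortest vector has $|t|<\lambda^3T/z'$, or $p^{z'}\mid t$ for some $p\le z'$, or $p^2\mid t$ for some $p>z'$.
\end{enumerate}
Sum Lemma \ref{fixed} over the relevant $t$. The vectors described in (i) number $O(T^4/\log\lambda_2)$ in total, so $O(B^2\lambda^2T^4/\log\lambda_2)$ classes are of type (i). Likewise $O_{B,C}(z'^{-2/3}\lambda^2T^4)$ classes are of type (ii). For $z'>z$ large and $\lambda$ small there are therefore at most $|\cA|/1000$ exceptional classes.

We now discard three kinds of $P\in\cA$.
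\begin{enumerate}
\item[(a)] Those for which at least one ninth of $\Sel(D)$ is exceptional. Each $D$ has at most $|\Sel(D)|$ points in $\cA$, so there are at most $9|\cA|/1000$ of these.
\item[(b)] Those in Proposition \ref{degenerate}, with $M=5\lambda_2$. There are $o(T^4)$ of these.
\item[(c)] Those remaining for which some class outside $\langle\alpha\rangle$ is short but not exceptional.
\end{enumerate}
To count the last kind, use regions with $z'$ in place of $z$. The shortest vector of such a class gives a point of $\cP(\Omega_2',\lambda)$, and $\cA\subset\cP^*(\Omega_1',\lambda)$, for suitable regions $\Omega_1',\Omega_2'$ independent of $\lambda$. Theorem \ref{pairs} with $\lambda_1=\lambda_2=\lambda$ bounds the number in (c) by $O(\lambda^4T^4)$. For small $\lambda$ we have discarded at most $0.02|\cA|$ points in all.

Let $P$ be a surviving point with $3\mid h(D)$. Then $s=|\Sel(D)|\ge9$, so more than $\frac89s-3\ge5$ classes outside $\langle\alpha\rangle$ are non-exceptional. None of these is short. By Lemma \ref{long} and the failure of (i), each contains at least $0.97\cdot\frac6{\pi^2}\lambda_2^2$ points of $\cP(\Omega_2,\lambda_2)$. By (b), none of these points has $t_2/t_1$ a cube. Comparing with (\ref{budget}), the number of such $P$ is at most
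\[
\frac{3.1}{6\cdot0.97}|\cA|<0.54|\cA| .
\]

Hence at least $\frac25|\cA|$ points have $3\nmid h(D)$. For these, $\alpha$ equals $\varepsilon_D$ or its conjugate modulo cubes, so $\varepsilon_D$ has the required local behavior. Each such $D$ arises at most twice. This gives $\gg T^4$ discriminants in $[T^4,2T^4]$.
\end{proof}

\subsection{Evaluation of main term}\label{mainsec}

We prove Proposition \ref{mainterm}. The measure $|dD|\,\mu_D\times\mu_D$ equals $|dt_1dt_2|\,|\omega_Y|$, where
\[
\omega_Y=\frac{dD\,dm_1\,dm_2}{4n_1n_2}=\pm\frac{dm_1\,dm_2\,dv}{2qv}.
\]
Normalize volume forms on $L$ by the basis of $\cO$. Let $\omega_G$ be the quotient of $d\xi/N\xi$ by $d\log N\xi$. Since $\cL$ has index $q^4$ in $\cO^2$, Lemma \ref{wedge} gives $\omega_\cC=q^{-2}d\beta\,d\gamma/d(\beta\gamma)_0$. Substituting $\nu=\beta\gamma$, we find up to sign
\[
\omega_\cC=\frac{dm_1\,dm_2}q\wedge\frac{d\gamma}{N\gamma}=2\,\omega_Y\wedge\omega_G .
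\]
Write $|\omega_G|=\kappa_w\,dh$ on $G(\Q_w)$. The Pl\"ucker form is unimodular, so $\cC\cap\cL_p$ has volume $1+O(p^{-2})$. Also $\prod_{w\in S}|2|_w=1$. Integrating along the fibers of $\pi$ gives
\[
I(\Phi)\le(1+O(1/z))\,J(t)\prod_{w\in S}\kappa_w,\qquad J(t)=\prod_{w\in S}\int_{Y(\Q_w)}\phi_w|\omega_Y| .
\]

By Ono's formula \cite{On}, the Tamagawa number of $G$ is the order of $H^1(\Q,\widehat G)$ divided by the order of its Shafarevich--Tate group. The first group is trivial because $L$ is not cyclic. The second is trivial by the norm principle used in Proposition \ref{lift}. Thus, writing $\zeta_L/\zeta=\prod_pL_p(s)$,
\[
\operatorname{vol}([G])\,\kappa_\infty\prod_p\kappa_pL_p(1)=(\zeta_L/\zeta)(1).
\]
Let $p>z$. If $p\nmid q$ then $\kappa_p=L_p(1)^{-1}$. If $p\mid q$, then by Hensel's lemma $U_p$ is parameterized by the coefficients of $\theta_1$ and $\theta_2$, and $\kappa_p=1$. Consequently
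\[
\operatorname{vol}([G])\,I(\Phi)\le(1+O(1/z))\,J(t)L_t(1),
\]
where $L_t(s)$ is $\zeta_L/\zeta$ without the Euler factors at $p\le z$ and at $p\mid q$. In terms of cubic residue symbols,
\[
L_t(s)=\sum_{\mathfrak n}\Big(\frac{t_1t_2^2}{\mathfrak n}\Big)_3N\mathfrak n^{-s},
\]
the sum being over integral ideals of $\Q(\sqrt{-3})$ prime to all $p\le z$.

Now $J(t)$ is $B^{-2}T^4Q^{-1}$ times a fixed continuous function of the rescaled $t$ and of $t\in\prod_{p\le z}\Z_p^2$. This function has integral $\int\phi$. Since $L_t(1)>0$, we may drop the square-free conditions on $t$. It therefore suffices to show that $L_t(1)$ has mean $1+O(z^{-1/3})+o(1)$, when $t$ runs over a box with sides $\asymp T$ and a fixed residue class to a modulus composed of primes $p\le z$.

The function $L_t$ is entire, with conductor $O(q^2)$. The convexity bound gives
\[
L_t(1)=\sum_{\mathfrak n}\Big(\frac{t_1t_2^2}{\mathfrak n}\Big)_3\frac{\exp(-N\mathfrak n/T^{5/2})}{N\mathfrak n}+O(T^{-1/4+\epsilon}).
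\]
In averaging the right side we may restore the $O(T^{1+\epsilon})$ pairs whose ratio is a cube. The term $\mathfrak n=1$ gives 1. The other terms with square-full norm give $O(z^{-1/3})$. For each remaining $\mathfrak n$, the symbol is a non-principal Dirichlet character modulo $N\mathfrak n$ in each of $t_1$ and $t_2$. Burgess's theorem \cite[Theorem 12.6]{IK} bounds a non-principal character sum of length $H$ and modulus $r$ by $O(H^{1/2}r^{3/16+\epsilon})$. So the symbol has mean $O(T^{-1}N\mathfrak n^{3/8+\epsilon})$, and these terms total $O(T^{-1/16+\epsilon})$. \qed

\section{The error terms}\label{errsec}

\subsection{Lattices near the cusp}

\begin{proof}[Proof of Proposition \ref{cusp}]
By Lemma \ref{wedge}, $\Lambda_h$ and $\Lambda_{h^{-1}}$ are dual under a fixed pairing. Hence $\ell_4(\Lambda_h)\asymp\ell_1(\Lambda_{h^{-1}})^{-1}$, and it suffices to treat $\ell_1^{-2}$. Use the supremum norm on $\R\times\R\times\C$. By Minkowski's theorem,
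\[
\ell_1(\Lambda_h)^{-2}\ll\sum_{Z=2^j\ll\sqrt Q}\frac Q{Z^2}\,\#\{0\ne a\in|q|^{1/2}\Lambda_h:|a|\le Z\}.
\]
A vector counted here comes from some $(k,\xi)\in W$. We have $\xi\ne0$, since otherwise $q\mid k$. So $N=N\xi$ is a non-zero integer, and $N\equiv k^3\bmod q$.

The group $G(\Q)$ acts simply transitively on the $\xi$ of a given norm, so the integral over $[G]$ unfolds to a product of local integrals. The real integral vanishes unless $Z\ge\max(|k|,|N|^{1/3})$, and is then
\[
\ll1+\log(Z^3/|N|)\ll(Z^3/|N|)^{1/6}.
\]
The integral at $p$ is the number $r_p$ of $U_p$-orbits on
\[
\{\eta\in\cO_p:N\eta=N,\ \eta_0\equiv k\bmod q\}.
\]
Summing over $Z$ gives
\begin{equation}\label{unfold}
\int_{[G]}\ell_1(\Lambda_h)^{-2}dh\ll Q\sum_{\substack{k\ll Q^{1/2},\ 0\ne N\ll Q^{3/2}\\N\equiv k^3\bmod q}}V(k,N)\prod_pr_p,
\end{equation}
where $V(k,N)=\max(|k|,|N|^{1/3})^{-3/2}|N|^{-1/6}$.

Let $p^j\,\|\,N$. If $p\le z$, then $U_p$ has bounded index in the norm one units of the maximal order, so $r_p\ll(1+j)^2$. For $p>z$ there are four cases.
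\begin{enumerate}
\item If $p\nmid q$, then $r_p$ is the number of ideals of $L$ of norm $p^j$.
\item If $p\mid q$ and $p\nmid k$, then $\eta\in\cO_p^\times$ and $r_p\le1$.
\item If $p\,\|\,q$ and $p\mid k$, then $\cO_p$ is a totally ramified valuation ring. Here $U_p$ has index at most 3 in $G(\Q_p)$, so $r_p\le3$.
\item If $p\mid(t_1,t_2,k)$, then $\cO_p=\Z_p+p\widetilde\cO$ with $\widetilde\cO$ \'etale. We have $\eta\in p\widetilde\cO$, so $j\ge3$. If $1+p\xi$ has norm 1, with $\xi\in\widetilde\cO$, then $p\mid\operatorname{Tr}\xi$ and so $1+p\xi\in U_p$. Hence $U_p$ has index at most $2p^2$ in the norm one units of $\widetilde\cO$, and $r_p\le2p^2(j-2)^2$.
\end{enumerate}

Let $e$ be the product of the primes in the last case, and write $k=ek'$, $N=e^3N'$. Let $q'$ be the part of $q/e^2$ composed of primes exceeding $z$. Put $R=\sqrt Q/e$, so that $q'\asymp R^2$. Then $N'\equiv k'^3\bmod q'$, and every prime dividing $d=(k',q')$ divides $q'$ exactly once. Moreover
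\[
V(k,N)\prod_pr_p\ll\tau(e)\tau_3(d)F(|N'|)V(k',N').
\]
Here $F\le\tau^2$ is multiplicative. The value $F(p^j)$ is $(1+j)^2$ if $p\mid e$ or $p\le z$, is 1 if $p\mid q'$, and is the number of ideals of norm $p^j$ otherwise.

There are $O(R^2)$ pairs $t$ with $e\mid(t_1,t_2)$. It suffices to show that the sum over $k'\ll R$ and $N'\ll R^3$ is $O(e^\epsilon)$ on average over these pairs. Then (\ref{unfold}) sums to $O(Q^2\sum_ee^{-2+\epsilon})$.

The terms with $N'=k'^3$ give $\ll\sum_{k'\neq0}|k'|^{-2+\epsilon}\ll1$. In all other terms $\max(|k'|,|N'|^{1/3})\gg R^{2/3}$. For each $k'$ at most two values have $|N'|<q'$, and these contribute $O(R^{-1/3+\epsilon})$.

Now consider a dyadic range $|N'|\asymp H$ with $q'\le H\ll R^3$. We have
\[
\sum_{k'}\tau_3(d)V(k',H)\ll H^{-1/3}g(t),\qquad g(t)=\prod_{p\mid q'}\Big(1+\frac2p\Big).
\]
By the divisor bound, the ranges with $H\le R^{5/2}$ contribute $O(R^{-1/3+\epsilon})$. For larger $H$ we use Shiu's theorem \cite{Sh}. It states that for multiplicative $0\le F\le\tau^2$, $(a,r)=1$ and $r\ll H^{4/5}$,
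\[
\sum_{\substack{n\le H\\n\equiv a\bmod r}}F(n)\ll\frac H{\varphi(r)\log H}\exp\sum_{\substack{p\le H\\p\nmid r}}\frac{F(p)}p .
\]
Apply it to $N'/d$ modulo $q'/d$. The sum of $F(|N'|)$ is then
\[
\ll e^\epsilon\frac H{q'}\exp\sum_{z<p\le H}\frac{a_t(p)}p .
\]
Here $a_t(p)=2\operatorname{Re}\chi_p(t_1t_2^2)$ if $p\equiv1\bmod3$, with $\chi_p$ a cubic character, and $a_t(p)=0$ otherwise. The sum of $H^{2/3}/q'$ over dyadic $H$ is $O(1)$. So it remains to bound the mean of $g(t)$ times the exponential.

If $e>T^{1/2}$, this product is at most a power of $\log T$, which is $O(e^\epsilon)$. Otherwise $t_1/e$ runs over an interval of length at least $T^{1/3}$. The primes $p>T^{1/200}$ contribute $O(1)$ to the exponent. Split the rest of the exponent as $A_1+A_2$, where $A_1$ contains the primes up to $y=\frac1{10}\log T$.

For fixed $t_2$, each $a_t(p)$ is a bounded function of $t_1/e$ with period $p$ and mean zero. The function $A_1$ has period $O(T^{1/9})$, so $\exp(4A_1)$ has mean $\ll\prod_p(1+O(p^{-2}))\ll1$. Each term in the expansion of $A_2^{20}$ has period at most $T^{1/10}$, and has mean zero unless every prime in it is repeated. Thus $A_2^{20}$ has mean $O(y^{-10})$, and $|A_2|\le1$ outside a proportion $O(y^{-10})$ of values. Since always $\exp(4A_2)\ll(\log T)^8$, the mean of $\exp(4A_2)$ is bounded. The mean of $g(t)^2$ is also bounded, and H\"older's inequality completes the proof.
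\end{proof}

\subsection{Pairs with cube ratio}

Here $L$ is no longer a field. We argue directly with the lattices attached to divisors of a binary cubic form, as in Greaves \cite{Gr} and Daniel \cite{Da}.

\begin{proof}[Proof of Proposition \ref{degenerate}]
Constants may now depend on all fixed parameters. Let $0<\sigma<\frac1{200}$. By the upper bound sieve and Lemma \ref{fixed}, there are $O(\sigma T^4)$ points $P_1$ for which $t_1$ has no prime factor in $[T^\sigma,T^{1/100}]$. As $\sigma$ is arbitrary, it suffices to treat those with such a factor $p$.

Write $t_2/t_1=(a/b)^3$ in lowest terms. The cube part of $t_1$ is bounded, so there are $O(1)$ choices of $a,b$, and we fix them. Put
\[
(x_1,y_1)=(4a^2m_1,4a^3n_1),\qquad(x_2,y_2)=(4b^2m_2,4b^3n_2).
\]
Then $0\ne x_i\ll T^2$, $y_i\ll T^3$, and
\[
y_1^2-x_1^3=y_2^2-x_2^3=16a^6t_1^2D\equiv0\bmod p^2,\qquad p\nmid x_1y_1 .
\]
Also $\delta=x_1-x_2\ne0$, since otherwise $P_2$ has the class of $\alpha(P_1)^{\pm1}$. By the divisor bound, each pair $(x_1,x_2)$ arises from $O(T^\epsilon)$ points $P_1$. It therefore suffices to bound the number of these pairs with a power saving. Those with $e=(x_1,x_2)>T^{1/100}$ number $O(T^{4-1/100})$, so assume $e\le T^{1/100}$.

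We have $(y_1-y_2)(y_1+y_2)=\delta(x_1^2+x_1x_2+x_2^2)$. It follows that
\[
(y_1-y_2,\delta)\,(y_1+y_2,\delta)\le|\delta|\,(3x_1^2,\delta)\le3e^2|\delta| .
\]
So one of the numbers $y_1\pm y_2$, which we call $u$, has $(u,\delta)\ll eT$. Put $u'=|u|/(u,e^3)$. The vector $(X_1,X_2)=(x_1,x_2)/e$ lies in one of the $O(T^\epsilon)$ lattices
\[
\Gamma:\quad X_1\equiv\rho X_2\bmod u',\qquad\rho^3\equiv1\bmod u' .
\]
It also satisfies
\[
f:=\Big(u+\frac{x_1^3-x_2^3}u\Big)^2-4x_1^3\equiv0\bmod p^2,
\]
where $f$ is an integer polynomial on $\Gamma$ and the bracket equals $2y_1$.

This congruence, with $p\nmid x_1y_1$, confines the vector to $O(p^2)$ classes of $\Gamma/p^2\Gamma$. Indeed, if $p\nmid u$ then $\partial f/\partial x_2$ is a unit unless $p\mid x_2$, and there are at most three zeros modulo $p$ with $p\mid x_2$. If $p\mid u$, write $X_1=\rho X_2+u's$. Then $\partial f/\partial s\equiv12y_1e^3X_1^2u'/u$ is a unit.

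Let $\ell_1,\ell_2$ be the minima of $\Gamma$. If $\ell_2\le T^{1.97}$, then $p^2\ell_2\le T^2/e$. Each class then contains $O(T^4/(e^2u'p^4))$ of our vectors. Summing over the classes and over $\rho,u,e,p$ gives $O(T^{4-\sigma+\epsilon})$.

If $\ell_2>T^{1.97}$, then $\ell_1\ll T^{1.03}$, and $\Gamma$ has $O(T^{2.03}/\ell_1)$ vectors in range. Let $(c,c')$ be a shortest vector, so that $u'\mid c^3-c'^3$. If $c=c'$ then $u'\mid c\delta$. This gives $(u,\delta)\ge u'/|c|\gg\ell_2$, contrary to the choice of $u$. Hence $c\ne c'$, and each $(c,c')$ belongs to $O(T^\epsilon)$ of our lattices. Summing over $(c,c')$ and $e$ gives $O(T^{3.07+\epsilon})$ pairs.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaP} A. Bartel and C. Pagano, \emph{A heuristic for ray class groups of quadratic number fields}, arXiv:2509.20185.
\bibitem{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013).
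\bibitem{Bi} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).
\bibitem{BP} F. Breuer and J. Punch, \emph{Quadratic units and cubic fields}, arXiv:2507.06579.
\bibitem{Da} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. Reine Angew. Math. 507 (1999).
\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A 322 (1971).
\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. 173 (2011).
\bibitem{FK} \'E. Fouvry and J. Kl\"uners, \emph{On the negative Pell equation}, Ann. of Math. 172 (2010).
\bibitem{Gr} G. Greaves, \emph{On the divisor-sum problem for binary cubic forms}, Acta Arith. 17 (1970).
\bibitem{HB} D. R. Heath-Brown, \emph{Quadratic class numbers divisible by 3}, Funct. Approx. Comment. Math. 37 (2007).
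\bibitem{HP} D. R. Heath-Brown and L. B. Pierce, \emph{Averages and moments associated to class numbers of imaginary quadratic fields}, Compos. Math. 153 (2017).
\bibitem{Ho} B. Hough, \emph{Equidistribution of bounded torsion CM points}, arXiv:1005.1458.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KP} P. Koymans and C. Pagano, \emph{On Stevenhagen's conjecture}, arXiv:2201.13424.
\bibitem{On} T. Ono, \emph{On the Tamagawa number of algebraic tori}, Ann. of Math. 78 (1963).
\bibitem{Sh} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).
\bibitem{So} K. Soundararajan, \emph{Divisibility of class numbers of imaginary quadratic fields}, J. London Math. Soc. 61 (2000).
\bibitem{St} P. Stevenhagen, \emph{On a problem of Eisenstein}, Acta Arith. 74 (1996).
\bibitem{V} I. Varma, \emph{The mean number of 3-torsion elements in ray class groups of quadratic fields}, arXiv:1609.02292.
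\end{thebibliography}
\end{document}
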